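\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\la}{\lambda}
\newcommand{\ol}{\overline}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Maxwell-Bloch equations with losses and relaxation:\\ the limiting pulse of a long two-level laser amplifier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the output of a long two-level laser amplifier with linear losses, relaxation and pumping. The model is the full Maxwell-Bloch system without spectral broadening, for which no integrable structure is known. We treat all physical values of the parameters above the amplification threshold, and complex input pulses of any size. Outside a closed nowhere dense set of inputs, the front of the signal converges to one universal travelling wave. The wave is slower than light, and it arrives with an explicit logarithmic delay. The input affects only a constant time shift and a constant phase.

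Without pumping, the whole signal converges to a single pulse in the energy norm. Without relaxation, this is a $\pi$-pulse. It differs from the classical stationary pulse of Arecchi and Bonifacio, which is never reached from an input with a sharp front. The result applies to every fixed input with a power-like front as soon as the loss is small enough, and we then compute the shift and the phase asymptotically. Thus the growing train of pulses found in the lossless amplifier is eventually replaced by one pulse, however small the loss.

\medskip\noindent
Keywords: Maxwell-Bloch equations, two-level laser amplifier, $\pi$-pulse, pulled front, logarithmic delay, rigorous asymptotics

\noindent
Mathematics Subject Classification numbers: 35B40, 35C07, 35L50, 35Q60, 78A60
\end{abstract}

\section{Introduction and results}

For a homogeneously broadened two-level medium with losses and relaxation, the Maxwell-Bloch (MB) equations read
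\begin{equation}\label{MB}
\frac{\partial\cE}{\partial t}+\frac{\partial\cE}{\partial x}+\kappa\cE=\rho,\qquad
\frac{\partial\rho}{\partial t}+\gamma_\perp\rho=\cN\cE,\qquad
\frac{\partial\cN}{\partial t}+\gamma_\parallel(\cN-1)=-\Re(\ol{\cE}\rho).
\end{equation}
The field envelope $\cE$ and the polarization $\rho$ are complex, and the inversion $\cN$ is real. The constant $\kappa$ is the linear loss, and $\gamma_\perp,\gamma_\parallel$ are relaxation rates. The term with $\gamma_\parallel$ includes the pumping. An amplifier is described by the initial-boundary value (mixed) problem
\begin{equation}\label{IBC}
\cE(t,0)=\cE_1(t),\quad t>0;\qquad \cE(0,x)=\rho(0,x)=0,\quad \cN(0,x)=1,\quad x>0.
\end{equation}
The basic question is what becomes of the input pulse $\cE_1$ after a long distance $x$.

For $\kappa=\gamma_\perp=\gamma_\parallel=0$ the system is integrable. The question was studied in this case by Manakov \cite{M82} and by Manakov and Novokshenov \cite{MN86}, and rigorous results were obtained with the Riemann-Hilbert method by Li and Miller \cite{LM} and by Kotlyarov and Minakov \cite{KM}. It is proved in \cite{KM} that an input with a power-like front produces, near the light cone, a train of pulses whose amplitudes grow without bound. In this model the field gains energy in every layer of the medium and never loses any.

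In a real amplifier the growth is stopped by losses. Arecchi and Bonifacio \cite{AB} found in 1965 that for $\kappa>0$, $\gamma_\parallel=0$ the system has a stationary pulse of area $\pi$,
\begin{equation}\label{ABpulse}
\cE=\frac{\beta_0}{\cosh\beta_0(t-x)},\qquad \beta_0=\frac1\kappa-\gamma_\perp ,
\end{equation}
and proposed it as the limiting form of the signal; see the reviews \cite{KL,Lamb}. There are stationary pulses with other velocities too, and the outcome is sensitive to the leading edge of the input \cite{IL}. For the related three-wave model of stimulated backscattering, Montes, Mikhailov, Picozzi and Ginovart \cite{MMPG} predicted that compactly supported signals are attracted by a pulse slower than light. They derived its velocity from the linearized equations. We know of no proof that a general input in \eqref{MB}, \eqref{IBC} tends to a stationary wave of any kind.

This is a problem of front propagation into an unstable state. For the Fisher-KPP equation, convergence to the critical wave with a logarithmic delay is Bramson's theorem \cite{Br}; analytic proofs are given in \cite{HNRR,NRR}, and a version with nonlocal diffusion in \cite{Gr}. These works rely on a comparison principle, which \eqref{MB} does not have. In its absence, the delay has been derived formally in \cite{EvS}. It has been proved up to a bounded error for the nonlocal Fisher-KPP equation \cite{BHR}, and for open sets of data near a spectrally stable front of a parabolic equation \cite{AS}. Stability of fronts of damped hyperbolic equations is studied in \cite{GR}. For \eqref{MB} we prove convergence for large data, with no spectral hypothesis and no assumption on the dynamics behind the front.

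\subsection*{Formulation of results.}

\begin{Assumption}\label{A1}
$\kappa>0$, $\ 0\le\gamma_\parallel\le2\gamma_\perp$, and $\kappa\gamma_\perp<1$.
\end{Assumption}

The second condition is the usual restriction $T_2\le 2T_1$ on the relaxation times. The third says that the small-signal gain exceeds the loss. Put
\begin{equation}\label{par}
\la=\sqrt{1-\kappa\gamma_\perp},\qquad \alpha=\frac{1+\la}{\kappa},\qquad \gamma=\frac{\gamma_\parallel}{\alpha},\qquad v_*=\frac{\alpha^2}{1+\alpha^2}.
\end{equation}
Then $0<\la\le1$ and $0\le\gamma\le2-2\la$. In the variables $\tau=\alpha(t-x)$, $\xi=x/\alpha$, $E=\cE/\alpha$, $N=\cN$, the system becomes
\begin{equation}\label{S}
E_\xi+(1+\la)E=\rho,\qquad \rho_\tau+(1-\la)\rho=NE,\qquad N_\tau+\gamma(N-1)=-\Re(\ol E\rho).
\end{equation}
We allow the input to be given on the whole time axis, and impose
\begin{equation}\label{C}
E(\tau,0)=f(\tau):=\alpha^{-1}\cE_1(\tau/\alpha),\qquad (\rho,N)\to(0,1)\quad\text{as }\tau\to-\infty .
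\end{equation}

\begin{Assumption}\label{A2}
The input is \emph{admissible}, that is,
\[
\|f\|:=\|f\|_{L^\infty(\R)}+\int_\R(1+\tau_-)e^{-\la\tau}|f(\tau)|\,d\tau<\infty,\qquad \tau_\pm=\max(\pm\tau,0).
\]
\end{Assumption}

Every bounded $\cE_1$ that vanishes for $t<0$ is admissible, and then \eqref{S}, \eqref{C} is the mixed problem \eqref{MB}, \eqref{IBC}. The solution exists and is unique (Proposition \ref{prop_ibv}). Both assumptions are in force throughout the paper.

Real solutions of \eqref{S} that depend only on $\xi-\tau$ satisfy
\begin{equation}\label{ODE}
E'=\rho-(1+\la)E,\qquad \rho'=(1-\la)\rho-NE,\qquad N'=\gamma(N-1)+E\rho .
\end{equation}

\begin{prop}[The limiting wave]\label{prop_wave}
System \eqref{ODE} has exactly one solution $(E_*,\rho_*,N_*)(z)$ that is bounded on $\R$ and satisfies
\[
(\rho_*,N_*)\to(0,1),\qquad e^{\la z}E_*(z)=z+O(1),\qquad z\to+\infty .
\]
One has $0<E_*<\rho_*\le 1$. If $\gamma_\parallel=0$, this solution tends to a point $(0,0,N_\infty)$ as $z\to-\infty$, and
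\[
N_\infty<\kappa\gamma_\perp,\qquad (1+\la)\int_\R E_*^2\,dz=1-N_\infty .
\]
If also $\gamma_\perp=0$, then $(E_*,\rho_*,N_*)=(-\Theta',\sin\Theta,\cos\Theta)$, where $\Theta$ decreases from $\pi$ to $0$ and solves $\Theta''+2\Theta'+\sin\Theta=0$.
\end{prop}

\begin{thm}[Near the front]\label{thm1}
For every admissible input the limit
\begin{equation}\label{Adef}
A=A(f)=\frac1{2\sqrt\pi}\lim_{\xi\to\infty}\int_\R(\xi-\tau)e^{\la(\xi-\tau)}E(\tau,\xi)\,d\tau
\end{equation}
exists. Let $R>0$ be arbitrary.
\begin{enumerate}[I.]
\item Suppose $A\ne0$, and set
\begin{equation}\label{T}
T(x)=\frac{x}{v_*}+\frac1{\alpha\la}\Big(\frac32\ln\frac x\alpha-\ln|A|\Big).
\end{equation}
Then, as $x\to\infty$, uniformly in $t\le T(x)+R$,
\begin{align*}
\cE(t,x)&=\alpha\, e^{i\arg A}E_*\big(\alpha(T(x)-t)\big)+o(1),\\
\rho(t,x)&=e^{i\arg A}\rho_*\big(\alpha(T(x)-t)\big)+o(1),\\
\cN(t,x)&=N_*\big(\alpha(T(x)-t)\big)+o(1).
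\end{align*}
\item If $A=0$, then $(\cE,\rho,\cN)\to(0,0,1)$ as $x\to\infty$, uniformly in $t\le \frac{x}{v_*}+\frac{3}{2\alpha\la}\ln x+R$.
\end{enumerate}
\end{thm}

When there is no pumping, no energy remains behind this wave.

\begin{thm}[The whole signal]\label{thm2}
Let $\gamma_\parallel=0$, $\cE_1\in L^2(\R)$ and $A\neq0$. Then, as $x\to\infty$,
\[
\cE(t,x)-\alpha\, e^{i\arg A}E_*\big(\alpha(T(x)-t)\big)\to0\qquad\text{in }L^2(\R_t)\cap L^\infty(\R_t).
\]
In particular, the output energy $\int|\cE(t,x)|^2dt$ tends to $(1-N_\infty)/\kappa$.
\end{thm}

The third theorem shows that $A\neq0$ is the normal case. We say that $\cE_1$ \emph{lies in a $\theta_0$-sector} on a set, where $0\le\theta_0<\pi/2$, if $\Re(e^{-i\varphi}\cE_1)\ge|\cE_1|\cos\theta_0$ there for some constant $\varphi$.

\begin{thm}[The coefficient $A$]\label{thm3}\leavevmode
\begin{enumerate}[I.]
\item $A$ is continuous on the Banach space of admissible inputs, and the set $\{A\ne0\}$ is open and dense.
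\item There is $\varepsilon_0=\varepsilon_0(\la,\theta_0)>0$ such that $A\neq0$ for every nonzero admissible input that lies in a $\theta_0$-sector on $\R$ and satisfies $\sup|\cE_1|\le\varepsilon_0\alpha$. Its duration, area and energy are not restricted.
\item For every admissible input, as $\varepsilon\to+0$,
\[
A(\varepsilon f)=\frac{\varepsilon\ln(1/\varepsilon)}{2\sqrt\pi\,\la}\Big(\int_\R e^{-\alpha\la t}\cE_1(t)\,dt+o(1)\Big).
\]
\item Fix $\gamma_\perp,\gamma_\parallel$ and a bounded input $\cE_1$ of any size that vanishes for $t<0$. Suppose that on some interval $(0,\delta)$ it lies in a $\theta_0$-sector and is not almost everywhere zero. Then $A\ne0$ for all sufficiently small $\kappa>0$. If $\cE_1(t)\sim c_1t^{\nu-1}$ as $t\to+0$, with $c_1\ne0$ and $\nu\ge1$, then
\[
A\sim\frac{c_1\Gamma(\nu+1)}{2\sqrt\pi}\Big(\frac\kappa2\Big)^{\nu}\ln\frac1\kappa,\qquad\kappa\to+0 .
\]
\end{enumerate}
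\end{thm}

\begin{rem}
Take an input of finite energy with a power-like front, as in \cite[Remark 1.1]{KM}, and let $\gamma_\perp=\gamma_\parallel=0$. For $\kappa=0$ it generates an unbounded train of pulses. For every sufficiently small $\kappa>0$, Theorems \ref{thm2} and \ref{thm3} show that it converges to a single pulse of area $\pi$ and energy $2/\kappa$, which arrives at the time
\[
T(x)=\Big(1+\frac{\kappa^2}4\Big)x+\frac{3\kappa}4\ln x+\mathrm{const}.
\]
\end{rem}

\begin{rem}
By Theorem \ref{thm1}, the field tends to zero whenever $t-x$ stays bounded. So no admissible input converges to the pulse \eqref{ABpulse}. That pulse is not admissible, since $\beta_0<\alpha\la$. It also shows that some condition on the leading edge, such as Assumption \ref{A2}, is necessary.
\end{rem}

\begin{rem}\label{rem_limits}
The condition $A\ne0$ cannot be omitted. Indeed, $A$ is continuous, odd, and real on real inputs. It therefore vanishes on some nonzero element of every two-dimensional space of real inputs. For such inputs we prove only part II of Theorem \ref{thm1}. The density in Theorem \ref{thm3}, part I, is obtained by adding a weak precursor to the input; we do not claim density among the inputs supported in a fixed half-line. For $\gamma_\parallel>0$ we make no statement about the region far behind the front, where the medium is pumped again.
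\end{rem}

Two ideas in the proof come from the Fisher-KPP theory. Replacing the nonlinearity by an absorbing boundary is the method of \cite{HNRR,NRR}, used without a comparison principle in \cite{BHR}. Exact moment identities for the position of a front appear in \cite{BBD}. The law $\varepsilon\ln(1/\varepsilon)$ also has a Fisher-KPP counterpart \cite{BD}. The main new ingredient is inequality \eqref{key} for the limiting wave. It makes the difference between this wave and an \emph{arbitrary} solution dissipative, with exactly the critical exponential weight, for all parameters allowed by Assumption \ref{A1}.

Section \ref{sec2} contains a priori estimates and the linear theory. In Section \ref{sec3} we construct the limiting wave and prove its rigidity. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec4}, \ref{sec5} and \ref{sec6}.

\paragraph{Notations.} We write $\sigma=(\rho,N)$, $|\sigma|^2=|\rho|^2+N^2$, $m=1-N$, and $\|f\|_0=\int e^{-\la\tau}|f|\,d\tau$. The subscripts $\xi$ and $\tau$ denote derivatives with the other variable of this pair fixed.

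\section{Basic estimates and the linearized problem}\label{sec2}

\subsection*{The Bloch equations.}

Let $E$ be integrable on every half-line $(-\infty,\tau)$. The last two equations in \eqref{S}, with the condition $\sigma\to(0,1)$, are equivalent to the linear Volterra system
\begin{equation}\label{Volt}
\rho=\int_{-\infty}^\tau e^{-(1-\la)(\tau-\tau')}NE\,d\tau',\qquad
m=\int_{-\infty}^\tau e^{-\gamma(\tau-\tau')}\Re(\ol E\rho)\,d\tau' ,
\end{equation}
which has a unique solution. The function $Q=1-|\sigma|^2$ satisfies
\begin{equation}\label{Q}
Q_\tau+\gamma Q=(2-2\la-\gamma)|\rho|^2+\gamma m^2\ge0 .
\end{equation}
Hence $|\sigma|\le1$ and $0\le m\le2$.

Let $\tilde\sigma$ correspond to another field $\tilde E$, and write $\delta E=E-\tilde E$, $\delta\sigma=\sigma-\tilde\sigma$. When we subtract the equations, the terms containing $E\,\delta N\,\ol{\delta\rho}$ cancel, and we find
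\begin{equation}\label{diff}
\tfrac12\big(|\delta\sigma|^2\big)_\tau=-(1-\la)|\delta\rho|^2-\gamma(\delta N)^2+\Re\big[\,\ol{\delta E}\,(\tilde N\,\delta\rho-\tilde\rho\,\delta N)\big].
\end{equation}
The right-hand side is at most $|\delta E||\delta\sigma|$, so
\begin{equation}\label{Lip}
|\delta\sigma(\tau)|\le\int_{-\infty}^\tau|\delta E|\,d\tau' .
\end{equation}

\subsection*{Existence, uniqueness and causality.}

\begin{prop}\label{prop_ibv}
Problem \eqref{S}, \eqref{C} has a unique solution for which $\xi\mapsto E(\cdot,\xi)$ is continuous in the norm $\|\cdot\|_0$. This map is also continuous with values in $L^1((1+\tau_-)e^{-\la\tau}d\tau)$. For two solutions,
\begin{equation}\label{dep}
\|E(\cdot,\xi)-\tilde E(\cdot,\xi)\|_0\le e^{\xi/\la}\|f-\tilde f\|_0 .
\end{equation}
If $f=0$ for $\tau<0$, then $(E,\rho,N)=(0,0,1)$ for $\tau<0$ and all $\xi\ge0$.
\end{prop}

\begin{proof}
Both weights $\omega=e^{-\la\tau}$ and $\omega=(1+\tau_-)e^{-\la\tau}$ satisfy $\int_\tau^\infty\omega\le\omega(\tau)/\la$. By \eqref{Lip}, the map $E\mapsto\rho$ is globally Lipschitz in $L^1(\omega\,d\tau)$, with constant $1/\la$. Thus the first equation in \eqref{S} is an ordinary differential equation with a Lipschitz right-hand side in either space. It leaves invariant the closed subspace of functions vanishing for $\tau<0$.
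\end{proof}

By \eqref{Lip}, $\sigma$ is jointly continuous. We take $f$ bounded everywhere and define $E$ at every point by
\begin{equation}\label{Duh}
E(\tau,\xi)=e^{-(1+\la)\xi}f(\tau)+\int_0^\xi e^{-(1+\la)s}\rho(\tau,\xi-s)\,ds .
\end{equation}
Suppose that $\|f\|\le B$, where $B\ge1$, and that $\la\ge\la_0>0$. Then $|E|\le B$ and $|\rho_\tau|\le1+B$. Consequently the integral in \eqref{Duh} is uniformly Lipschitz in both variables. In this section and in Sections \ref{sec4} and \ref{sec6}, the constants $C$ depend only on $B$ and $\la_0$.

\subsection*{Weighted variables.}

Put
\[
y=\xi-\tau,\qquad w=e^{\la y}E,\qquad p=e^{\la y}\rho,\qquad u=|w|,\qquad Kg(y)=\int_0^\infty e^{-s}g(y+s)\,ds,
\]
and regard $w,p,u,m$ as functions of $(\xi,y)$. By \eqref{S} and \eqref{Volt},
\begin{equation}\label{w}
w_\xi+w=p=K(Nw)=Kw-K(mw),\qquad u_\xi+u\le Ku,\qquad u\le Be^{\la y}.
\end{equation}
The derivatives here are taken along the lines $y-\xi=\mathrm{const}$.

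We shall integrate these relations against weights. For a nondecreasing function $\chi\ge0$ of at most linear growth, $\int\chi Ku\,dy\le\int\chi u\,dy$. Therefore
\begin{equation}\label{mono}
\int_\R\chi(y-\xi)\,u(\xi,y)\,dy\quad\text{is nonincreasing in }\xi .
\end{equation}
Next, $\int_0^\infty(1+y)Kg\,dy=\int_0^\infty yg\,dy$ and $\int_\R yKg\,dy=\int_\R(y-1)g\,dy$. Integration along the characteristics gives
\begin{equation}\label{mom}
\frac{d}{d\xi}\int_0^\infty(1+y)u\,dy\le u(\xi,0),\qquad
\frac d{d\xi}\int_\R yw\,dy=\int_\R(1-y)mw\,dy .
\end{equation}

Taking $\chi=1$ in \eqref{mono}, we get $|p|\le\int u\,dy\le B$. Then \eqref{Volt} yields $m\le B^2e^{-2\la y}$. Since also $m\le 2$ and $u\le Be^{\la y}$,
\begin{equation}\label{src0}
|mw|\le Ce^{-\la|y|}.
\end{equation}

\subsection*{The linear problem on a half-line.}

Let $\Lambda=\partial_s+\partial_\zeta+1$. We consider functions $v(s,\zeta)$, $s,\zeta\ge0$, that are locally Lipschitz along the lines $\zeta-s=\mathrm{const}$ and are bounded in $L^1+L^\infty$ locally uniformly in $s$. Denote by $S_sg$ the solution of
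\[
\Lambda v=Kv,\qquad v(0,\zeta)=g(\zeta),\qquad v(s,0)=0 .
\]
This is the telegraph process with an absorbing boundary, whose kernel is classical \cite{FK}. The next two lemmas are proved in Appendix \ref{app}.

\begin{lemma}\label{lem_lin}
The operators $S_s$ are well defined and preserve positivity.
\begin{enumerate}[I.]
\item Let $|v(s,0)|\le\beta$ for all $s$. If $v\ge0$ and $\Lambda v\le Kv$, then $v(s)\le\beta+S_sv(0)$. If $\Lambda v=Kv-h$ with $h$ bounded, then
\[
|v(s)-S_sv(0)|\le\beta+\int_0^sS_{s-s'}|h(s')|\,ds' .
\]
\item For $\mu>0$, one has $\int_0^\infty S_s[e^{-\mu\zeta}]\,ds\le(1+\mu)/\mu^2$.
\item One has $S_sg(\zeta)=e^{-s}g(\zeta-s)\mathbf 1_{\zeta>s}+\int_0^\infty D_s(\zeta,\zeta')g(\zeta')\,d\zeta'$, where
\[
|D_s(\zeta,\zeta')|\le C\zeta(1+\zeta')s^{-3/2},\qquad s\ge1 .
\]
For fixed $\zeta$, as $s\to\infty$, uniformly in $0\le\zeta'\le s^{1/3}$,
\[
\frac{s^{3/2}D_s(\zeta,\zeta')}{1+\zeta'}\to\frac{\zeta}{2\sqrt\pi}.
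\]
\end{enumerate}
\end{lemma}

We also need a solution of the adjoint problem.

\begin{lemma}\label{lem_adj}
There are smooth functions $\phi(a,b),\psi(a,b)$ on $b\ge a>0$, with values in $[0,1]$, such that
\[
\partial_a\phi=\psi-\phi,\qquad\partial_b\psi=\phi-\psi,\qquad\psi(a,a)=0 .
\]
Both tend to zero as $b\to\infty$. For all large $a$,
\[
\int_a^\infty\phi\,db\le Ca^{-1/2},\qquad\phi(a,a)\le Ca^{-3/2},\qquad
\phi-\psi\ge\tfrac14a^{-3/2}\quad\text{if }b-a\le a^{1/3}.
\]
\end{lemma}

\section{The limiting wave. Proof of Proposition \ref{prop_wave}}\label{sec3}

\subsection{Construction}

We look for a solution of \eqref{ODE} in the form
\[
E=\varepsilon e^{-\la z}\eta,\qquad \rho=\varepsilon e^{-\la z}(\eta+\eta'),\qquad N=1-m,
\]
with a parameter $\varepsilon\ge0$. It suffices to solve
\begin{equation}\label{shoot}
\eta''=m\eta,\qquad m'=\gamma m-\varepsilon^2e^{-2\la z}\eta(\eta+\eta').
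\end{equation}

\subsubsection*{Step 1: a family of solutions.}
Consider the integral equations
\[
\eta(z)=z+\int_z^\infty(s-z)m\eta\,ds,\qquad
m(z)=\varepsilon^2\int_z^\infty e^{\gamma(z-s)-2\la s}\eta(\eta+\eta')\,ds .
\]
Substitute the second into the first. For $\varepsilon$ in a bounded set and $Z$ large, this gives a contraction of the ball $\|\eta-z\|_{C^1[Z,\infty)}\le1$. We obtain a solution of \eqref{shoot} that depends continuously on $\varepsilon$, with
\[
\eta=z+o(1),\qquad \eta'=1+o(1),\qquad m=O(z^2e^{-2\la z}),\qquad z\to+\infty .
\]
By \eqref{Q}, $|\sigma|\le1$ as long as the solution exists. Thus $0\le m\le2$, and the equation $\eta''=m\eta$ shows that the solution extends to $\R$.

\subsubsection*{Step 2: shooting.}
Let $\mathcal U_1$ be the set of $\varepsilon\ge0$ for which $\eta$ takes a negative value, and $\mathcal U_2$ the set for which $\eta'$ does. Both sets are relatively open.

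They are disjoint. To see this, let $z_0$ be the largest zero of $\eta\eta'$, and recall that $m\ge0$. If $\eta(z_0)=0$, then $\eta'\ge\eta'(z_0)>0$ to the left of $z_0$, so $\varepsilon\notin \mathcal U_2$. If $\eta'(z_0)=0$, then $\eta\ge\eta(z_0)>0$ to the left of $z_0$, so $\varepsilon\notin \mathcal U_1$.

Both sets are nonempty. For $\varepsilon=0$ we have $\eta=z$, so $0\in \mathcal U_1$. For any $\varepsilon$, the function $\eta$ is convex to the right of its largest zero. Hence $\eta\ge z$ there, and in particular $\eta(1)\ge1$. Since $\rho(1)\le1$, it follows that $\eta'(1)<0$ when $\varepsilon>e^\la$.

By connectedness, some $\varepsilon>0$ belongs to neither set. For this value $\eta\ge0$ and $\eta'\ge0$ on $\R$. A zero of $\eta$ would be a double zero, so $\eta>0$. Then $m>0$ by the integral formula, and therefore $\eta''>0$ and $\eta'>0$. A translation in $z$ gives the required solution $(E_*,\rho_*,N_*)$. It satisfies $0<E_*<\rho_*\le1$, and
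\begin{equation}\label{incr}
e^{\la z}\rho_*(z)\quad\text{is increasing.}
\end{equation}

\subsubsection*{Step 3: the case $\gamma=0$.}
Here $N_*'=E_*\rho_*>E_*^2$. So $N_*$ has a limit $N_\infty$ at $-\infty$, and $E_*\in L^2$. Since $E_*'$ and $E_*''$ are bounded, $E_*$, $E_*'$ and $\rho_*$ tend to zero at $-\infty$. Multiplying the first equation in \eqref{ODE} by $E_*$ and integrating gives the formula for $\int E_*^2$.

Suppose that $m\le\la^2$ everywhere. Then $e^{\la z}(\eta'-\la\eta)$ is nonincreasing and vanishes at $-\infty$. This gives $E_*'\le0$, which is impossible for a positive function vanishing at $-\infty$. Hence $N_\infty<1-\la^2=\kappa\gamma_\perp$.

If $\la=1$, then $Q\equiv0$ by \eqref{Q}, so $N_\infty=-1$. The substitution $\rho_*=\sin\Theta$, $N_*=\cos\Theta$ gives the last statement of the Proposition. Uniqueness is the case $A=1$ of Lemma \ref{lem_rigid} below.

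\subsection{Rigidity}

\begin{lemma}\label{lem_key}
The limiting wave satisfies
\begin{equation}\label{key}
N_*^2+\frac{\rho_*^2}{\la+\gamma}\le1 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{incr}, $\rho_*(z+s)\ge e^{-\la s}\rho_*(z)$ for $s\ge0$. Integrating \eqref{Q}, we obtain
\[
1-N_*^2-\rho_*^2\ge(2-2\la-\gamma)\int_0^\infty e^{-\gamma s}\rho_*(z+s)^2\,ds\ge\frac{2-2\la-\gamma}{2\la+\gamma}\,\rho_*^2 .
\]
Hence $1-N_*^2\ge2\rho_*^2/(2\la+\gamma)\ge\rho_*^2/(\la+\gamma)$.
\end{proof}

An \emph{entire solution of amplitude $A\in\mathbb C$} is a locally Lipschitz solution of \eqref{S} on the whole plane such that $E$ is bounded, $\sigma\to(0,1)$ as $y\to+\infty$, and
\[
\sup_{\xi\in\R,\ y\ge0}|w(\xi,y)-Ay|<\infty .
\]
For $A\ne0$ an example is
\begin{equation}\label{ref}
(\tilde E,\tilde\rho,\tilde N)=\big(e^{i\arg A}E_*,\ e^{i\arg A}\rho_*,\ N_*\big)(y-z_A),\qquad z_A=\la^{-1}\ln|A| .
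\end{equation}
For $A=0$ we put $(\tilde E,\tilde\rho,\tilde N)=(0,0,1)$. In both cases $\tilde N^2+|\tilde\rho|^2/(\la+\gamma)\le1$.

\begin{lemma}\label{lem_rigid}
The only entire solution of amplitude $A$ is $(\tilde E,\tilde\rho,\tilde N)$.
\end{lemma}

\begin{proof}
Given an entire solution of amplitude $A$, put
\[
U=w-\tilde w,\qquad V=p-\tilde p,\qquad W=e^{\la y}(N-\tilde N),\qquad F=|U|^2,\qquad G=|V|^2+W^2 .
\]
In this proof the constants may depend on the solution.

{\it Step 1: bounds.} For $y\le0$, the functions $U,V,W$ are $O(e^{\la y})$. For $y\ge0$, formulae \eqref{Volt} give $|p|\le C(1+y)$ and $m\le C(1+y)^2e^{-2\la y}$, and the same bounds hold for $\tilde p,\tilde m$. The function $U$ is bounded by definition. So is $V=K(U-mw+\tilde m\tilde w)$. Thus $F$ and $G$ are bounded on the plane, and $W^2\le Ce^{-\la|y|}$.

{\it Step 2: dissipation.} We have $U_\xi=V-U$. By \eqref{diff},
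\[
G_\tau=-2|V|^2-2(\la+\gamma)W^2+2\Re\big[\,\ol U(\tilde NV-\tilde\rho W)\big].
\]
Lemma \ref{lem_key} and the Cauchy-Schwarz inequality give $|\tilde NV-\tilde\rho W|^2\le|V|^2+(\la+\gamma)W^2$. Consequently
\begin{equation}\label{FG}
F_\xi\le|V|^2-F,\qquad G_\tau\le F-|V|^2 .
\end{equation}

{\it Step 3: duality.} Fix a large $R$. For $\xi\le0$ and $\zeta:=y+R^{1/4}\ge0$, evaluate the functions of Lemma \ref{lem_adj} at
\[
a=R-\xi,\qquad b=a+\zeta=R+R^{1/4}-\tau .
\]
Then $\phi_\xi=\phi-\psi$ and $\psi_\tau=\psi-\phi$. With \eqref{FG} this gives
\[
(\phi F)_\xi+(\psi G)_\tau\le(\phi-\psi)(|V|^2-G)=(\psi-\phi)W^2 .
\]
Integrate over $\xi_0<\xi<0$, $\zeta>0$. Since $\psi=0$ at $\zeta=0$,
\[
\int_0^\infty\phi F\big|_{\xi=0}\,d\zeta\le\int_0^\infty\phi F\big|_{\xi=\xi_0}\,d\zeta+\int_{\xi_0}^0\phi F\big|_{\zeta=0}\,d\xi+\int_{\xi_0}^0\!\int_0^\infty(\psi-\phi)W^2\,d\zeta\,d\xi .
\]
The first term on the right tends to zero as $\xi_0\to-\infty$. The second is at most $Ce^{-2\la R^{1/4}}$, because $F\le Ce^{2\la y}$ and $\phi(a,a)\le Ca^{-3/2}$. In the third, the integrand can be positive only for $\zeta>a^{1/3}$, and there $y>a^{1/3}/2$. On the left we use $\phi\ge\frac14R^{-3/2}$ for $\zeta\le 2R^{1/4}$. Altogether,
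\[
\tfrac14R^{-3/2}\int_{|y|<R^{1/4}}F(0,y)\,dy\le Ce^{-2\la R^{1/4}}+C\int_R^\infty e^{-\la a^{1/3}/2}\,da .
\]
Multiplying by $R^{3/2}$ and letting $R\to\infty$, we obtain $F(0,\cdot)=0$. By translation in $\xi$ we get $E\equiv\tilde E$, and then $\sigma\equiv\tilde\sigma$ by \eqref{Lip}.
\end{proof}

\section{Asymptotic analysis. Near the front. Proof of Theorem \ref{thm1}}\label{sec4}

Put
\[
L(\xi)=\frac3{2\la}\ln\xi,\qquad z=y+L(\xi),
\]
so that $e^{\la y}=\xi^{-3/2}e^{\la z}$ and $\alpha(T(x)-t)=z-z_A$.

To estimate the solution at $\xi=X\ge2$, we use the fixed half-line $y>-L$, where $L=L(X)$. At its end point $u\le BX^{-3/2}$ for every $\xi$. Apply parts I and III of Lemma \ref{lem_lin} to $u(\xi_1+s,\zeta-L)$, with an initial value $\xi_1\in[0,X/2]$. This gives
\begin{equation}\label{basic}
u(X,y)\le CX^{-3/2}(1+z_+I)+r(y),\qquad I=\int_{-L}^\infty(1+y+L)\,u(\xi_1,y)\,dy,
\end{equation}
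where $r(y)=e^{\xi_1-X}u(\xi_1,y-X+\xi_1)$. The estimate also holds for $z<0$, since $u\le Be^{\la y}$. The last term satisfies
\begin{equation}\label{r}
\int_\R r\,dy\le Be^{-X/2},\qquad r(y)\le Be^{\la y-X/2}.
\end{equation}

\subsubsection*{Step 1: mass and first moment.}
Take $\xi_1=0$. Then $I\le C\ln X$, and hence $u(X,0)\le CX^{-3/2}\ln^2X$. This function is integrable, so \eqref{mom} gives
\begin{equation}\label{first}
\int_\R(1+y_+)\,u(\xi,y)\,dy\le C,\qquad\xi\ge0 .
\end{equation}
Now split the integral of $u(X,\cdot)$ at $y=-L$ and $y=\sqrt X$. On the three intervals use $u\le Be^{\la y}$, \eqref{basic} and \eqref{first}, respectively. The result is
\begin{equation}\label{mass}
\int_\R u(X,y)\,dy\le CX^{-1/2}\ln X,\qquad X\ge2 .
\end{equation}

\subsubsection*{Step 2: the sharp upper bound.}
From now on $X\ge16$ and $\xi_1=X^{1/4}$. By \eqref{first} and \eqref{mass},
\[
I\le C+CL\,\xi_1^{-1/2}\ln\xi_1\le C .
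\]
Use \eqref{basic}, \eqref{r} and $|p|\le Ku$, and return to the unweighted variables. For $\xi\ge16$ we obtain
\begin{equation}\label{sharp}
|E|\le C(1+z_+)e^{-\la z}+Be^{-\xi/2},\qquad
|\rho|+\int_{-\infty}^\tau|E|\,d\tau'\le C(1+z_+)e^{-\la z}.
\end{equation}
By \eqref{Volt}, $m$ is at most the product of $\sup_{\tau'\le\tau}|\rho|$ and $\int_{-\infty}^\tau|E|\,d\tau'$. Together with $m\le2$ and $u\le B\xi^{-3/2}e^{\la z}$, this gives
\begin{equation}\label{src}
m\le C(1+z_+)^2e^{-2\la z},\qquad |mw|\le C\xi^{-3/2}e^{-\la|z|/2}.
\end{equation}

\subsubsection*{Step 3: the coefficient $A$.}
By \eqref{src0} and \eqref{src},
\begin{equation}\label{srcint}
\int_\R(1+|y|)\,|mw|\,dy\le C(2+\xi)^{-3/2}\ln(2+\xi),\qquad \xi\ge0 .
\end{equation}
The second formula in \eqref{mom} now shows that the limit \eqref{Adef} exists, and that
\begin{equation}\label{Aform}
2\sqrt\pi A=-\int_\R\tau e^{-\la\tau}f(\tau)\,d\tau+\mathcal R(f),\qquad
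\mathcal R(f)=\int_0^\infty\!\!\int_\R(1-y)\,mw\,dy\,d\xi .
\end{equation}

\subsubsection*{Step 4: matching.}
We claim that for every fixed $z\ge0$,
\begin{equation}\label{match}
\limsup_{X\to\infty}\big|X^{3/2}w(X,z-L(X))-Az\big|\le C,
\end{equation}
with $C$ independent of $z$. Let $s=X-\xi_1$, and let the operators $S$ act in the variable $\zeta=y+L$. By \eqref{w} and Lemma \ref{lem_lin}, part I,
\begin{equation}\label{duh2}
\big|w(X,z-L)-S_s[w(\xi_1)](z)\big|\le BX^{-3/2}+\int_{\xi_1}^XS_{X-\xi}\big[K|mw|(\xi)\big](z)\,d\xi .
\end{equation}

First consider the integral. For $\xi\le X/2$ and $X>2z$, part III of Lemma \ref{lem_lin} and \eqref{srcint} bound the integrand by $CzX^{-3/2}\xi^{-3/2}\ln X$. This range contributes $O(zX^{-3/2-1/8}\ln X)$. For $\xi\ge X/2$ we have $|L(\xi)-L|\le C$, and \eqref{src} gives $K|mw|\le CX^{-3/2}e^{-\la\zeta/2}$. By part II of Lemma \ref{lem_lin}, this range contributes at most $CX^{-3/2}$.

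Now consider the main term. Apply \eqref{mono} with $\chi(y)=y\mathbf 1_{y>\xi_1}$. For large $X$,
\[
\int_{2\xi_1}^\infty(1+y+L)\,u(\xi_1,y)\,dy\le4\int_{\xi_1}^\infty y\,u(0,y)\,dy\to0 .
\]
On the remaining interval $\zeta'\le2\xi_1+L\le s^{1/3}$, so the asymptotic formula for $D_s$ applies. Since $I\le C$ and $s/X\to1$,
\[
X^{3/2}S_s[w(\xi_1)](z)=\frac z{2\sqrt\pi}\int_{-L}^\infty(1+y+L)\,w(\xi_1,y)\,dy+o(1).
\]
By \eqref{mass}, $(1+L)\int u(\xi_1,y)\,dy\to0$. Also $\int_{-\infty}^{-L}|y|u\,dy\to0$. Thus the right-hand side tends to $Az$, and \eqref{match} is proved.

\subsubsection*{Step 5: passage to the limit.}
Let $X_j\to\infty$. Translate the solution so that the point $\xi=X_j$, $y=-L(X_j)$ becomes the origin.

The translates are precompact for locally uniform convergence. Indeed, by \eqref{Duh}, $E$ is a uniformly Lipschitz function plus a term that tends to zero uniformly. The derivative $\sigma_\tau$ is bounded. Finally, \eqref{Lip} and the first equation in \eqref{S} give
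\[
|\sigma(\tau,\xi)-\sigma(\tau,\xi')|\le\int_{\xi'}^{\xi}\!\int_{-\infty}^\tau(|\rho|+2|E|)\,d\tau'\,d\xi'',\qquad \xi'<\xi .
\]
By \eqref{sharp}, the inner integral is bounded when $z$ is bounded below.

Every limit of the translates is a bounded, locally Lipschitz solution of \eqref{S} on the plane. For fixed $\xi$ we have $L(X_j+\xi)-L(X_j)\to0$. So the variable $z$ of the original solution becomes the variable $y$ of the limit. By \eqref{sharp}, \eqref{src} and \eqref{match}, the limit is an entire solution of amplitude $A$. By Lemma \ref{lem_rigid} it equals $(\tilde E,\tilde\rho,\tilde N)$.

The sequence $X_j$ was arbitrary. Hence $(E,\rho,N)-(\tilde E,\tilde\rho,\tilde N)(z)\to0$ as $\xi\to\infty$, uniformly for bounded $z$. Estimates \eqref{sharp} and \eqref{src} extend this to every half-line $z\ge-R$. Theorem \ref{thm1} is proved. \qed

\section{Asymptotic analysis. The tail region. Proof of Theorem \ref{thm2}}\label{sec5}

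For $\gamma=0$, system \eqref{S} gives the energy balance
\begin{equation}\label{energy}
(|E|^2)_\xi+2(1+\la)|E|^2=2\Re(\ol E\rho)=-2N_\tau .
\end{equation}
Integrating over half-lines in $\tau$ and using $m\le2$, we find $\|E(\cdot,\xi)\|_{L^2}^2\le\|f\|_{L^2}^2+2$.

Let $\tau_R(\xi)=\xi+L(\xi)-z_A+R$. This is the curve on which $z-z_A=-R$. By Theorem \ref{thm1} and \eqref{sharp}, the difference between $E$ and the limiting wave tends to zero in $L^2(-\infty,\tau_R(\xi))$ for every $R$. Since $E_*\in L^2$, convergence in $L^2(\R)$ will follow from
\begin{equation}\label{tail}
\lim_{R\to\infty}\ \limsup_{\xi\to\infty}\int_{\tau_R(\xi)}^\infty|E|^2\,d\tau=0 .
\end{equation}

Fix a small $\varepsilon>0$. By Proposition \ref{prop_wave} and Theorem \ref{thm1}, for every sufficiently large $R$ there is $\xi_0$ such that
\[
|\rho|\le\varepsilon,\qquad|N-N_\infty|\le\varepsilon\qquad\text{at }\tau=\tau_R(\xi),\quad\xi\ge\xi_0 .
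\]
By \eqref{Q}, $|\sigma|$ is nonincreasing in $\tau$. Hence
\begin{equation}\label{Nb}
|N|\le|N_\infty|+2\varepsilon\qquad\text{for }\tau\ge\tau_R(\xi),\quad\xi\ge\xi_0 .
\end{equation}
Take a large $\tau_1$, and put $H(\xi)=\int_{\tau_R(\xi)}^{\tau_1}|E|^2d\tau$ as long as $\tau_R(\xi)<\tau_1$. Since $\tau_R$ increases, \eqref{energy} gives
\[
H'\le-2(1+\la)H+2\Re\int_{\tau_R}^{\tau_1}\ol E\rho\,d\tau .
\]

\subsubsection*{The case $N_\infty\le0$.}
The last integral has real part $N(\tau_R,\xi)-N(\tau_1,\xi)$. By \eqref{Nb}, this is at most $3\varepsilon$.

\subsubsection*{The case $N_\infty>0$.}
By Proposition \ref{prop_wave}, we can fix $N_1$ with $N_\infty<N_1<1-\la^2$. In particular, $\la<1$. Let $N_\infty+2\varepsilon\le N_1$. Solve the equation for $\rho$ from $\tau_R$ onwards and apply Young's inequality:
\[
\|\rho\|_{L^2(\tau_R,\tau_1)}\le C\varepsilon+\frac{N_1}{1-\la}H^{1/2}.
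\]
Here $N_1/(1-\la)<1+\la$, and $H$ is bounded.

\medskip
In both cases $H'\le-cH+C\varepsilon$, where $c>0$ and $C$ do not depend on $\varepsilon$, $R$, $\tau_1$. Integrate this inequality from $\xi_0$, and let first $\tau_1\to\infty$ and then $\xi\to\infty$. We find that the upper limit in \eqref{tail} is at most $C\varepsilon/c$. This proves \eqref{tail}.

By \eqref{Duh}, the difference between $E$ and the limiting wave is the sum of $e^{-(1+\la)\xi}f$ and a uniformly Lipschitz function of $\tau$. So convergence in $L^2$ implies uniform convergence. Finally, the limiting energy is $\alpha\int E_*^2\,dz=(1-N_\infty)/\kappa$. \qed

\section{The coefficient $A$. Proof of Theorem \ref{thm3}}\label{sec6}

The nonlinear term in \eqref{Aform} is continuous in a weaker norm than the linear one.

\begin{lemma}\label{lem_R}
On the ball $\|f\|\le B$, the functional $\mathcal R$ is uniformly continuous with respect to $\|\cdot\|_0$. Its modulus of continuity depends only on $B$ and $\la_0$. Also, $\mathcal R(0)=0$.
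\end{lemma}

\begin{proof}
Consider two inputs $f,\tilde f$ in the ball. By \eqref{Lip}, $|m-\tilde m|\le e^{-\la y}\|w-\tilde w\|_{L^1}$. Since $|\tilde w|\le Be^{\la y}$,
\[
|mw-\tilde m\tilde w|\le2|w-\tilde w|+B\|w-\tilde w\|_{L^1}.
\]
By \eqref{dep}, the rectangle $\xi\le\xi_0$, $|y|\le R$ contributes at most $C(\xi_0,R)\|f-\tilde f\|_0$ to $|\mathcal R(f)-\mathcal R(\tilde f)|$. By \eqref{srcint} and \eqref{src0}, its complement contributes at most
\[
C\xi_0^{-1/2}\ln\xi_0+C\xi_0Re^{-\la R},\qquad \xi_0,R\ge2 .
\]
Choose first $\xi_0$ and then $R$ large. Finally, $w\equiv0$ for $f=0$.
\end{proof}

\subsection*{Proof of part I.}
Continuity follows from \eqref{Aform} and Lemma \ref{lem_R}. To prove density, let $A(f)=0$ and $\varepsilon>0$. Take a smooth $\chi\ge0$ supported in $(-1,0)$, with $\int\chi=1$, and put
\[
g_R(\tau)=\frac\varepsilon R\,e^{\la\tau}\chi(\tau+R).
\]
As $R\to\infty$, we have $\|g_R\|\to\varepsilon$, $\|g_R\|_0\to0$ and $-\int\tau e^{-\la\tau}g_R\,d\tau\to\varepsilon$. Therefore $2\sqrt\pi A(f+g_R)\to\varepsilon\neq0$. \qed

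\medskip
For the remaining parts we move the input to a convenient position. Put
\[
\omega_\ell(\tau)=\big(1+(\ell-\tau)_+\big)e^{\la(\ell-\tau)}.
\]
For $f\ne0$, the integral $\int\omega_\ell|f|\,d\tau$ is a continuous increasing function of $\ell$ with range $(0,\infty)$. Define $\ell$ by
\begin{equation}\label{ell}
\int_\R\omega_\ell|f|\,d\tau=1 .
\end{equation}

\begin{lemma}\label{lem_small}
As $\|f\|_{L^\infty}\to0$, uniformly in the nonzero admissible input $f$, in $\la\ge\la_0$ and in $\gamma$,
\[
2\sqrt\pi\,e^{\la\ell}A(f)=\int_\R\omega_\ell f\,d\tau+o(1).
\]
\end{lemma}

\begin{proof}
Let $g(\tau)=f(\tau+\ell)$. The corresponding weighted field is $e^{\la\ell}w(\xi,y-\ell)$. By \eqref{Adef} and \eqref{mass}, $A(g)=e^{\la\ell}A(f)$.

By \eqref{ell}, $\|g\|\le2$ when $\|f\|_{L^\infty}\le1$. Splitting the integral at $\tau=-R$, we get
\[
\|g\|_0\le\frac1R+\frac{e^{\la R}}\la\|f\|_{L^\infty}\qquad\text{for every }R>0 .
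\]
Hence $\|g\|_0\to0$, and $\mathcal R(g)\to0$ by Lemma \ref{lem_R}. Moreover,
\[
\Big|\int\omega_\ell f\,d\tau+\int\tau e^{-\la\tau}g\,d\tau\Big|=\Big|\int(1+\tau_+)e^{-\la\tau}g\,d\tau\Big|\le\|g\|_0+\la^{-2}\|f\|_{L^\infty}\to0 .
\]
It remains to apply \eqref{Aform} to $g$.
\end{proof}

\subsection*{Proof of part II.}
The sector condition and \eqref{ell} give $|\int\omega_\ell f\,d\tau|\ge\cos\theta_0$. Apply Lemma \ref{lem_small}. \qed

\subsection*{Proof of part III.}
We may assume $f\neq0$. For the input $\varepsilon f$ we have $\ell\to\infty$ as $\varepsilon\to0$. By dominated convergence,
\[
\int\omega_\ell f\,d\tau=\ell e^{\la\ell}\Big(\int e^{-\la\tau}f\,d\tau+o(1)\Big),
\]
and the same holds with $|f|$ in place of $f$. So \eqref{ell} gives $\varepsilon\ell e^{\la\ell}\to1/\|f\|_0$, whence $\la\ell\sim\ln(1/\varepsilon)$. Lemma \ref{lem_small} now yields
\[
2\sqrt\pi A(\varepsilon f)=\varepsilon\ell\Big(\int e^{-\la\tau}f\,d\tau+o(1)\Big).
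\]
The last integral equals $\int e^{-\alpha\la t}\cE_1(t)\,dt$. \qed

\subsection*{Proof of part IV.}
As $\kappa\to0$, we have $\la\to1$, $\alpha\sim2/\kappa$ and $\|f\|_{L^\infty}\to0$. So Lemma \ref{lem_small} applies, and $\int\omega_\ell f\,d\tau=\int_0^\infty\omega_\ell(\alpha t)\cE_1(t)\,dt$.

Choose $\delta'<\delta$ with $\int_0^{\delta'}|\cE_1|\,dt>0$. The function $e^{\la\tau}\omega_\ell(\tau)$ is nonincreasing. Therefore
\[
\frac{\int_\delta^\infty\omega_\ell(\alpha t)|\cE_1|\,dt}{\int_0^{\delta'}\omega_\ell(\alpha t)|\cE_1|\,dt}
\le\frac{e^{-\alpha\la(\delta-\delta')}\|\cE_1\|_{L^\infty}}{\alpha\la\int_0^{\delta'}|\cE_1|\,dt}\to0 .
\]
Thus $|\int\omega_\ell f\,d\tau|\ge\cos\theta_0-o(1)$, and $A\ne0$ for small $\kappa$.

Suppose now that $\cE_1\sim c_1t^{\nu-1}$. For $\tau>0$, the function $\alpha^\nu f(\tau)$ tends to $c_1\tau^{\nu-1}$ and is bounded by a fixed multiple of $\tau^{\nu-1}$. Again $\ell\to\infty$, and by dominated convergence
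\[
\int\omega_\ell f\,d\tau=\alpha^{-\nu}\ell e^{\la\ell}\big(c_1\Gamma(\nu)+o(1)\big).
\]
The same formula for $|f|$, together with \eqref{ell}, gives $\ell\sim\nu\ln\alpha$. By Lemma \ref{lem_small}, $2\sqrt\pi A\sim c_1\Gamma(\nu+1)\alpha^{-\nu}\ln\alpha$. This completes the proof of Theorem \ref{thm3}. \qed

\appendix
\section{Proof of Lemmas \ref{lem_lin} and \ref{lem_adj}}\label{app}

For $a,b\ge0$ and integer $k$, define
\[
P_k(a,b)=e^{-a-b}\sum_{n\ge\max(0,-k)}\frac{a^{n+k}\,b^n}{(n+k)!\,n!}.
\]
The generating function is $\sum_kP_k\,e^{ik\theta}=\exp[a(e^{i\theta}-1)+b(e^{-i\theta}-1)]$. It gives
\begin{gather}
(\partial_a+1)P_k=P_{k-1},\qquad(\partial_b+1)P_k=P_{k+1},\label{P1}\\
P_k(a,b)=\frac1{2\pi}\int_{-\pi}^\pi e^{-(a+b)(1-\cos\theta)}\cos\big((b-a)\sin\theta+k\theta\big)\,d\theta .\label{P2}
\end{gather}
In particular, $0\le P_k\le\min(1,C(a+b)^{-1/2})$.

\begin{proof}[Proof of Lemma \ref{lem_lin}]
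I. Let $\mathcal T_sg(\zeta)=e^{-s}g(\zeta-s)\mathbf 1_{\zeta>s}$ and $\mathcal Vv(s)=\int_0^s\mathcal T_{s-s'}Kv(s')\,ds'$. Integration along the characteristics turns $\Lambda v=Kv-h$ into
\[
v=\mathcal T_sv(0)+e^{-\zeta}v(s-\zeta,0)\mathbf 1_{\zeta\le s}-\int_0^s\mathcal T_{s-s'}h(s')\,ds'+\mathcal Vv .
\]
The operator $\mathcal V$ is positive. Since $K$ maps $L^1+L^\infty$ to $L^\infty$, we have $|\mathcal V^nv|\le Cs^n/n!$ on bounded intervals of $s$. So the equation has a unique solution, given by the Neumann series. In particular, $S_s$ is positive. Iteration also shows that a solution of the corresponding inequality lies below the solution of the equation.

The constant $1$ solves $\Lambda v=Kv$. Hence the solution with zero initial value and boundary value $1$ is $1-S_s1\le1$. Both statements of part I follow.

II. The function $v=1-e^{-\mu\zeta}$ vanishes at $\zeta=0$ and satisfies $\Lambda v-Kv=\frac{\mu^2}{1+\mu}e^{-\mu\zeta}$. Therefore
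\[
1\ge v=S_sv+\frac{\mu^2}{1+\mu}\int_0^sS_{s'}[e^{-\mu\zeta}]\,ds' .
\]

III. Put $\tau=s-\zeta$ and
\[
D_s(\zeta,\zeta')=P_1(s,\tau+\zeta')\mathbf 1_{\tau+\zeta'>0}-P_1(\tau,s+\zeta')\mathbf 1_{\tau>0},\qquad v=\mathcal T_sg+\int_0^\infty D_s\,g\,d\zeta' .
\]
In the variables $(s,\tau)$, $K$ is the inverse of $\partial_\tau+1$ that vanishes at $-\infty$, and $\Lambda=\partial_s+1$. Use \eqref{P1} together with $P_0(s,0)=e^{-s}$ and $P_1(0,b)=P_2(0,b)=0$. One finds that $Kv$ and $\Lambda v$ both equal
\[
\int_0^\infty\big[P_0(s,\tau+\zeta')\mathbf 1_{\tau+\zeta'>0}-P_2(\tau,s+\zeta')\mathbf 1_{\tau>0}\big]g(\zeta')\,d\zeta' .
\]
Moreover, $D_s$ vanishes at $s=0$ and at $\zeta=0$. Thus $v=S_sg$.

For $\zeta\ge s\ge1$ we have $|D_s|\le Cs^{-1/2}\le C\zeta s^{-3/2}$. For $\zeta<s$, formula \eqref{P2} gives
\[
D_s(\zeta,\zeta')=\frac1\pi\int_{-\pi}^\pi e^{-(2s-\zeta+\zeta')(1-\cos\theta)}\sin(\zeta\sin\theta)\,\sin(\zeta'\sin\theta+\theta)\,d\theta .
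\]
The integrand is at most $\zeta(1+\zeta')\theta^2e^{-s(1-\cos\theta)}$ in modulus, which proves the upper bound. The limit follows by the substitution $\theta=\vartheta/\sqrt s$, dominated convergence, and $\int_\R\vartheta^2e^{-\vartheta^2}d\vartheta=\sqrt\pi/2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_adj}]
Take $\phi=P_0-P_2$ and $\psi=P_{-1}-P_1$. The differential equations follow from \eqref{P1}.

Since $P_{-1}=(b/a)P_1$, we have $\psi\ge0$ for $b\ge a$, and $\psi(a,a)=0$. For $b\ge a$, the $n$-th term of $P_2$ does not exceed the $(n+1)$-st term of $P_0$. So $\phi\ge0$. Next, $\phi=-\partial_b(P_0+P_1)$, whence
\[
\int_a^\infty\phi\,db=(P_0+P_1)(a,a)\le Ca^{-1/2}.
\]
Finally, with $\zeta=b-a$, formula \eqref{P2} gives
\[
\psi=\frac1\pi\int_{-\pi}^\pi e^{-(2a+\zeta)(1-\cos\theta)}\sin(\zeta\sin\theta)\sin\theta\,d\theta .
\]
Differentiate in $\zeta$ and substitute $\theta=\vartheta/\sqrt a$. As $a\to\infty$, uniformly in $0\le\zeta\le a^{1/3}$,
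\[
a^{3/2}(\phi-\psi)=a^{3/2}\partial_\zeta\psi\to\frac1{2\sqrt\pi}>\frac14 .
\]
This proves the two remaining inequalities.
\end{proof}

\end{document}
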